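\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\va}{\mathbf a}
\newcommand{\vh}{\mathbf h}
\newcommand{\vw}{\mathbf w}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\vz}{\mathbf z}
\newcommand{\x}{\widehat{\mathbf x}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert_2}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}


\begin{document}

\title[A short proof of the error bound for phase retrieval]{A short proof of the error bound for nonlinear least squares in phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\vy=\abs{A\vx_0}+\eta$ be noisy phaseless measurements of a signal $\vx_0\in\R^d$, and let $\x$ minimize $\norm{\abs{A\vx}-\vy}$. Huang and Xu proved that if $A$ is an $m\times d$ Gaussian matrix with $m\gtrsim d$, then with high probability $\x$ lies within $O(\norm{\eta}/\sqrt m)$ of $\vx_0$ or $-\vx_0$. We give a short, self-contained proof of this theorem. The probabilistic part is one union bound over the vertices of polytopes, and all it needs from the Gaussian distribution is a bounded density. It uses no nets, concentration inequalities, singular value estimates or VC theory. The same proof works for every fixed ratio $m/d>2$, and for independent rows that may have no finite moments.
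\end{abstract}

\maketitle

\section{Introduction}

\subsection{Phase retrieval}
Let $\vx_0\in\R^d$ be an unknown signal, and let $A=(\va_1,\ldots,\va_m)^\top\in\R^{m\times d}$ be a known matrix. In phase retrieval one observes
\[
\vy=\abs{A\vx_0}+\eta,
\]
where the absolute value is taken entrywise and $\eta\in\R^m$ is noise. Problems of this kind are common in optical imaging \cite{Shechtman}. We call $A$ \emph{Gaussian} if its entries are independent $N(0,1)$ variables. The data cannot distinguish $\vx_0$ from $-\vx_0$, so the error is measured by
\[
\dist(\vx,\vx_0):=\min\{\norm{\vx-\vx_0},\ \norm{\vx+\vx_0}\}.
\]
This paper concerns the nonlinear least squares model
\begin{equation}\label{eq:model}
\min_{\vx\in\R^d}\ \norm{\abs{A\vx}-\vy}^2 .
\end{equation}

\subsection{Algorithms for phase retrieval}
The error-reduction method \cite{GS,Fienup} and the amplitude-based gradient methods \cite{TAF,RWF} are all designed to minimize the objective in \eqref{eq:model}. It is therefore natural to ask how far a global minimizer can be from the signal, regardless of how it is computed.

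\subsection{Our contributions}
Huang and Xu answered this question in \cite[Theorem 1.1]{HX}. For a Gaussian matrix with $m\gtrsim d$, they showed that with probability at least $1-3\exp(-cm)$ every solution $\x$ of \eqref{eq:model} satisfies $\dist(\x,\vx_0)\lesssim\norm{\eta}/\sqrt m$. Here $c$ and the implied constants are positive and absolute. Our contribution is an elementary proof of their theorem, which we state with explicit constants.

\begin{theorem}\label{th:main}
Let $A\in\R^{m\times d}$ be Gaussian, with $m\ge 6d$. With probability at least $1-2^{-m}$, for all $\vx_0\in\R^d$ and all $\eta\in\R^m$, every solution $\x$ of \eqref{eq:model} satisfies
\[
\dist(\x,\vx_0)\le 2^{20}\,\frac{\norm{\eta}}{\sqrt m}.
\]
\end{theorem}

\begin{remark}
One event serves all signals and all noise vectors, so both may depend on $A$. The order of the bound cannot be improved. Indeed, take $\vx_0=0$ and $\eta=\abs{A\mathbf e_1}$. Then $\x=\mathbf e_1$ is a solution with error $1$, while $\norm{\eta}/\sqrt m\to1$ in probability as $m\to\infty$.
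\end{remark}

The main step is to show that no unit vector is nearly orthogonal to a third of the rows. If some unit vector is, then these rows cut out a polytope that has a vertex of norm at least $1$. This vertex is determined by $d$ of the rows and $d$ signs. Once they are specified, the other rows are independent of it and are unlikely to be nearly orthogonal to it.

With a different choice of parameters, the same argument gives the next result.

\begin{theorem}\label{th:general}
Let $m>2d$ and put $\epsilon:=1-2d/m$. Assume that the rows of $A\in\R^{m\times d}$ are independent and that, for some $K>0$,
\[
\PP\{\abs{\ip{\va_j,\vw}}\le t\}\le Kt
\]
for all $j$, all $t>0$ and all unit vectors $\vw$. With probability at least $1-2^{-m}$, for all $\vx_0\in\R^d$ and all $\eta\in\R^m$, every solution $\x$ of \eqref{eq:model} satisfies
\[
\dist(\x,\vx_0)\le \frac{3K\,2^{12/\epsilon}}{\sqrt\epsilon}\cdot\frac{\norm{\eta}}{\sqrt m}.
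\]
\end{theorem}

The hypothesis holds with $K=1$ if the entries are independent standard Gaussian or standard Cauchy variables. The range of $m$ is essentially the largest possible, because for $m\le 2d-2$ no matrix determines every signal up to sign \cite{BCE}.

\subsection{Comparison to related works}

\subsubsection{The strong restricted isometry property}
The proof in \cite{HX} sorts the rows by the signs of $\ip{\va_j,\x}$ and $\ip{\va_j,\vx_0}$, expands the objective, and solves a quadratic inequality. It relies on a bound for the operator norm of $A$ and on the strong restricted isometry property of Voroninski and Xu \cite{VX}. That property is in turn proved by Gaussian concentration and a covering argument. Xia and Xu \cite{XX} treat complex signals by lifting to matrices and proving a uniform concentration inequality there.

\subsubsection{Lower Lipschitz bounds}
The shortest earlier route that we know uses the triangle inequality to reduce the theorem to
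\begin{equation}\label{eq:lip}
\norm{\abs{A\vx}-\abs{A\vx'}}\gtrsim\sqrt m\,\dist(\vx,\vx')
\qquad\text{for all }\vx,\vx'\in\R^d .
\end{equation}
We use this reduction too, together with the standard device of passing to $\vx-\vx'$ and $\vx+\vx'$ \cite{BCE,BCMN}. Neither is new, and the difficulty lies in \eqref{eq:lip}.

Bandeira, Cahill, Mixon and Nelson \cite[Theorems 18 and 20]{BCMN} prove \eqref{eq:lip} for Gaussian matrices with any fixed ratio $m/d>2$. They take a union bound over row submatrices and apply a tail estimate for the least singular value \cite{CD}, which comes from the joint density of the Wishart eigenvalues. Xia, Xu and Xu \cite{XXX} find the sharp constant in \eqref{eq:lip} as $m/d\to\infty$ and apply it to the estimation error. Our argument replaces these random matrix estimates by a bound on the density of one real variable.

\subsubsection{Uniform small-ball estimates}
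The property in our Lemma \ref{le:count} is known as projective uniformity. It is obtained by covering arguments in \cite{ABFM,CIMP}. Estimates of the same type follow from VC theory and the small-ball method \cite{KM}, which Duchi and Ruan \cite{DR} apply to phase retrieval.

A covering argument needs an upper bound on $A$ and an approximation step to pass from the net to the sphere. The small-ball method needs a uniform deviation inequality. We need neither, since convexity reduces the problem to finitely many test vectors with no approximation error.

\subsubsection{Random polytopes and sample compression}
The counting principle we use is borrowed from other fields. Dyer, F\"uredi and McDiarmid \cite{DFM} show that a random polytope contains a given set by taking a union bound over its possible facets, each spanned by $d$ sample points. Our union bound over vertices is the polar form of this argument. Sample compression bounds in learning theory \cite{LW} rest on the same principle. The new point here is that this principle alone yields \eqref{eq:lip}. We have not found it used for that purpose in the literature.

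\subsection{Organization}
Section 2 records two elementary facts, and Section 3 proves the theorems. No outside result is quoted in either section. Section 4 comments on the constants and the limits of the method.

\section{Preliminaries}

For $J\subset\{1,\ldots,m\}$, we write $A_J$ for the submatrix formed by the rows $\va_j$, $j\in J$.

\subsection{Small-ball probability}
Let $A$ be Gaussian and fix $\vw\ne0$. The density of $\ip{\va_j,\vw}$ is at most $1/(\sqrt{2\pi}\,\norm{\vw})$, so
\begin{equation}\label{eq:sb}
\PP\{\abs{\ip{\va_j,\vw}}\le t\}\le \frac{t}{\norm{\vw}}
\qquad\text{for all } t>0 .
\end{equation}
We use nothing about $A$ except \eqref{eq:sb} and the independence of its rows. Letting $t\to0$ shows that each row lies in any given proper subspace with probability zero. By conditioning on the other rows, it follows that almost surely any $d$ rows are linearly independent.

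\subsection{The farthest point of a polytope}
The following standard fact says that the norm is maximized at a vertex.

\begin{lemma}\label{le:vertex}
Let $\delta>0$, let the vectors $\va_j$, $j\in I$, be a finite family spanning $\R^d$, and set
\[
P:=\{\vw\in\R^d:\ \abs{\ip{\va_j,\vw}}\le\delta\ \text{ for all } j\in I\}.
\]
Then $P$ has a point $\vw$ of largest norm, and $\abs{\ip{\va_j,\vw}}=\delta$ for at least $d$ indices $j\in I$.
\end{lemma}

\begin{proof}
Since the vectors span $\R^d$, the set $P$ is compact and $\vw$ exists. If equality holds for fewer than $d$ indices, choose $\vz\ne0$ orthogonal to the corresponding $\va_j$, and so short that $\vw\pm\vz\in P$. One of the two points $\vw\pm\vz$ has larger norm than $\vw$, a contradiction.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{th:main}}
The union bound is carried out in the next lemma.

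\begin{lemma}\label{le:count}
Assume that the rows of $A\in\R^{m\times d}$ are independent and satisfy \eqref{eq:sb}. Let $\delta>0$, and let $k$ be an integer with $d\le k\le m$. With probability at least $1-4^m\delta^{k-d}$,
\begin{equation}\label{eq:count}
\#\{j:\ \abs{\ip{\va_j,\vh}}<\delta\norm{\vh}\}\le k-1
\qquad\text{for all }\vh\in\R^d .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that any $d$ rows are linearly independent. If \eqref{eq:count} fails, then for some set $I$ of $k$ indices the polytope $P$ of Lemma \ref{le:vertex} contains a unit vector. That lemma then gives a set $J\subset I$ of $d$ indices and signs $\sigma\in\{\pm1\}^J$ such that $\vw:=\delta A_J^{-1}\sigma$ satisfies
\begin{equation}\label{eq:event}
\norm{\vw}\ge1
\qquad\text{and}\qquad
\abs{\ip{\va_j,\vw}}\le\delta\ \text{ for all } j\in I\setminus J .
\end{equation}

Now fix a triple $(I,J,\sigma)$ and condition on $A_J$. This determines $\vw$, and the $k-d$ rows indexed by $I\setminus J$ are independent of $A_J$ and of each other. By \eqref{eq:sb}, the event \eqref{eq:event} has probability at most $\delta^{k-d}$.

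There are at most $4^m$ triples, since each index lies outside $I$, or in $I\setminus J$, or in $J$ with one of two signs. A union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $k=\lceil m/3\rceil$ and $\delta=2^{-18}$. Since $k-d\ge m/6$, Lemma \ref{le:count} shows that \eqref{eq:count} fails with probability at most $4^m2^{-3m}=2^{-m}$. Assume that it holds, and let $\vx_0$, $\eta$ and a solution $\x$ be given.

Apply \eqref{eq:count} to $\x-\vx_0$ and to $\x+\vx_0$. Apart from at most $2(k-1)$ exceptions, every index $j$ satisfies
\[
\bigl|\abs{\ip{\va_j,\x}}-\abs{\ip{\va_j,\vx_0}}\bigr|
=\min\bigl\{\abs{\ip{\va_j,\x-\vx_0}},\ \abs{\ip{\va_j,\x+\vx_0}}\bigr\}
\ge\delta\,\dist(\x,\vx_0).
\]
Summing the squares, and then using $\norm{\abs{A\x}-\vy}\le\norm{\abs{A\vx_0}-\vy}=\norm{\eta}$ and the triangle inequality, we get
\begin{equation}\label{eq:final}
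\delta\sqrt{m-2(k-1)}\ \dist(\x,\vx_0)
\le\norm{\abs{A\x}-\abs{A\vx_0}}
\le2\norm{\eta}.
\end{equation}
The theorem follows, because $m-2(k-1)>m/3$ and $2\sqrt3/\delta<2^{20}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:general}}
Multiplying $A$ and $\eta$ by $K$ does not change the solutions of \eqref{eq:model}. So we may assume $K=1$, in which case \eqref{eq:sb} holds. Take $k=\lceil(m+2d)/4\rceil$ and $\delta=2^{-12/\epsilon}$. Then
\[
k-d\ge\epsilon m/4
\qquad\text{and}\qquad
m-2(k-1)>\epsilon m/2 .
\]
By Lemma \ref{le:count} and the first inequality, \eqref{eq:count} fails with probability at most $4^m2^{-3m}=2^{-m}$. When it holds, \eqref{eq:final} follows as before. The second inequality and $2\sqrt2<3$ then give the stated bound. \qed

\section{Discussion}
The proof uses the minimality of $\x$ only through $\norm{\abs{A\x}-\vy}\le\norm{\eta}$. Both theorems therefore hold for any vector that fits the data at least as well as $\vx_0$ does.

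We chose the constants for ease of checking, and $2^{20}$ is far from optimal. For large $m/d$, the finer analysis in \cite{XXX} gives a constant close to $2\sqrt{\pi/(\pi-2)}$. Near $m=2d$, some exponential growth as in Theorem \ref{th:general} is unavoidable: Wen, H\"aggblom and Yang \cite{WHY} show that for Gaussian matrices the best lower Lipschitz constant is $4^{-(1+o(1))d/(m-2d+2)}$ when $m\ge 2d-1$ and $(m-2d+2)\log d=o(d)$.

We have not treated the lower bound for fixed noise or the two Lasso theorems in \cite{HX}. For the Lasso, an $\ell_1$ constraint creates too many vertices for a direct count. In the complex case, the identity used before \eqref{eq:final} is not available. It would be interesting to find equally short arguments in these two settings.

\begin{thebibliography}{99}

\bibitem{ABFM}
B.~Alexeev, A.~S. Bandeira, M.~Fickus, and D.~G. Mixon.
Phase retrieval with polarization.
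{\em SIAM J. Imaging Sci.}, 7(1):35--66, 2014.

\bibitem{BCE}
R.~Balan, P.~Casazza, and D.~Edidin.
On signal reconstruction without phase.
{\em Appl. Comput. Harmon. Anal.}, 20(3):345--356, 2006.

\bibitem{BCMN}
A.~S. Bandeira, J.~Cahill, D.~G. Mixon, and A.~A. Nelson.
Saving phase: Injectivity and stability for phase retrieval.
{\em Appl. Comput. Harmon. Anal.}, 37(1):106--125, 2014.

\bibitem{CIMP}
J.~Cahill, J.~W. Iverson, D.~G. Mixon, and D.~Packer.
Group-invariant max filtering.
arXiv:2205.14039, 2022.

\bibitem{CD}
Z.~Chen and J.~J. Dongarra.
Condition numbers of Gaussian random matrices.
{\em SIAM J. Matrix Anal. Appl.}, 27(3):603--620, 2005.

\bibitem{DR}
J.~C. Duchi and F.~Ruan.
Solving (most) of a set of quadratic equalities: Composite optimization for robust phase retrieval.
arXiv:1705.02356, 2017.

\bibitem{DFM}
M.~E. Dyer, Z.~F\"uredi, and C.~McDiarmid.
Volumes spanned by random points in the hypercube.
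{\em Random Structures Algorithms}, 3(1):91--106, 1992.

\bibitem{Fienup}
J.~R. Fienup.
Phase retrieval algorithms: a comparison.
{\em Applied Optics}, 21(15):2758--2769, 1982.

\bibitem{GS}
R.~W. Gerchberg and W.~O. Saxton.
A practical algorithm for the determination of phase from image and diffraction plane pictures.
{\em Optik}, 35:237--246, 1972.

\bibitem{HX}
M.~Huang and Z.~Xu.
The estimation performance of nonlinear least squares for phase retrieval.
{\em IEEE Trans. Inform. Theory}, 66, 2020. Theorem numbers refer to the arXiv version of April 2019.

\bibitem{KM}
V.~Koltchinskii and S.~Mendelson.
Bounding the smallest singular value of a random matrix without concentration.
{\em Int. Math. Res. Not.}, 2015(23):12991--13008, 2015.

\bibitem{LW}
N.~Littlestone and M.~K. Warmuth.
Relating data compression and learnability.
Technical report, University of California, Santa Cruz, 1986.

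\bibitem{Shechtman}
Y.~Shechtman, Y.~C. Eldar, O.~Cohen, H.~N. Chapman, J.~Miao, and M.~Segev.
Phase retrieval with application to optical imaging: a contemporary overview.
{\em IEEE Signal Process. Mag.}, 32(3):87--109, 2015.

\bibitem{VX}
V.~Voroninski and Z.~Xu.
A strong restricted isometry property, with an application to phaseless compressed sensing.
{\em Appl. Comput. Harmon. Anal.}, 40(2):386--395, 2016.

\bibitem{TAF}
G.~Wang, G.~B. Giannakis, and Y.~C. Eldar.
Solving systems of random quadratic equations via truncated amplitude flow.
{\em IEEE Trans. Inform. Theory}, 64(2):773--794, 2018.

\bibitem{WHY}
S.~Wen, C.~E. H\"aggblom, and X.~Yang.
Universality of smallest singular values of random row submatrices and phase retrieval problems.
arXiv:2611.06736, 2026.

\bibitem{XX}
Y.~Xia and Z.~Xu.
The performance of the amplitude-based model for complex phase retrieval.
arXiv:2204.05492, 2022.

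\bibitem{XXX}
Y.~Xia, Z.~Xu, and Z.~Xu.
Stability in phase retrieval: Characterizing condition numbers and the optimal vector set.
arXiv:2404.07515, 2024.

\bibitem{RWF}
H.~Zhang and Y.~Liang.
Reshaped Wirtinger flow for solving quadratic system of equations.
In {\em Advances in Neural Information Processing Systems}, pages 2622--2630, 2016.

\end{thebibliography}

\end{document}
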